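\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\radh}{\rad_{\mathrm H}}

\title{The Block Length of Optimal\\ Zero-Rate List-Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code $\cC\subseteq\{\pm1\}^n$ is $(p,L)$-list-decodable if no Hamming ball of radius $pn$ holds $L$ codewords. Let $p_*$ be the zero-rate threshold. For even $L$, Alon, Bukh and Polyanskiy showed that the largest code of radius $p_*+\eps$ has size $\Theta_L(1/\eps)$ when the block length is unrestricted, and Resch, Yuan and Zhang extended this to larger alphabets and to list-recovery. These results say nothing at the threshold itself, and the codes attaining them are exponentially long. For $L=2$, by contrast, the answer is classical: codes at the threshold can have linear size, and optimal codes need only length $O(1/\eps)$.

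We show that the classical picture breaks down for every even $L\ge6$. A binary $(p,L)$-list-decodable code of size $M$ and large length $n$ satisfies
\[
 p\le p_*+\frac{C}{M}-\frac{c}{n^{\alpha_L}},\qquad \alpha_L=\frac{1}{2-3^{-\lfloor (L-2)/4\rfloor}},
\]
where $c,C>0$ depend only on $L$. Thus codes at the threshold have size $O(n^{\alpha_L})=O(n^{3/5})$, whereas linear size is possible for $L=2$ and $L=4$. Random codes attain size $\Omega(\sqrt{n/\log n})$. The exponent at the threshold therefore tends to $1/2$ exponentially fast in $L$, and optimal zero-rate codes have length $\eps^{-2+o_L(1)}$. The two exponents meet only in the limit, and the theorem does not cover odd $L$ or larger alphabets.

The main step is a recursion between the variances of the $t$-wise correlations of codewords. It turns the one-sided constraint given by list-decodability into a two-sided one.
\end{abstract}

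\tableofcontents

\section{Introduction}\label{sec:intro}

A code $\cC\subseteq\{\pm1\}^n$ is \emph{$(p,L)$-list-decodable} if each Hamming ball of radius $pn$ contains at most $L-1$ of its words. The notion goes back to Elias and Wozencraft~\cite{Eli57,Woz58}, and $L=2$ is unique decoding. Blinovsky~\cite{Bli86} found the \emph{zero-rate threshold}, which for even $L$ is
\begin{equation}\label{eq:threshold}
 p_*=\frac{1-P_0}{2},\qquad P_0:=\binom{L}{L/2}2^{-L}.
\end{equation}
For fixed $p<p_*$ there are codes of size exponential in $n$. For fixed $p>p_*$ the size is bounded independently of $n$.

\paragraph{The two sides of the threshold.}
Above the threshold, Alon, Bukh and Polyanskiy~\cite{ABP19} proved that the largest code of radius $p_*+\eps$ has size $\Theta_L(1/\eps)$ for even $L$, and size $\Theta(\eps^{-3/2})$ for $L=3$. Resch, Yuan and Zhang located the threshold for all alphabets and for list-recovery~\cite{RYZ22}, and then proved the $\Theta(1/\eps)$ law for all alphabets of size at least three~\cite{RYZ23}. Polyanskii and Zhang~\cite{PZ21} treated the Z-channel. Below the threshold, Blinovsky's bound on the rate was improved by Ashikhmin, Barg and Litsyn~\cite{ABL00} for $L=3$, and by Polyanskiy~\cite{Pol16} for even $L\ge4$ at low rates. The first group of results ignores the block length. The second cannot distinguish between sizes that are subexponential in it.

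\paragraph{Size versus block length.}
For unique decoding the transition is understood much more finely. Plotkin's bound~\cite{Plo60} has two parts: a code of radius $1/4+\eps$ has $O(1/\eps)$ words, and a code of radius $1/4$ has $O(n)$ words. Levenshtein~\cite{Lev61} attained both with Hadamard matrices, and Tiet\"av\"ainen~\cite{Tie80} studied the range just below the threshold. In particular, length $O(1/\eps)$ suffices for a code of optimal size.

The results of~\cite{ABP19,RYZ23} generalize the first part of Plotkin's bound. They are matched by a code whose columns are all the balanced vectors, which has length $2^{\Theta(1/\eps)}$. This leaves two related questions. How large can a code of length $n$ be at radius $p_*$? And how long must a code of optimal size be at radius $p_*+\eps$?

\subsection{Our results}

For even $L$ put
\[
 k:=\left\lfloor\frac{L-2}{4}\right\rfloor,\qquad \alpha_L:=\frac{1}{2-3^{-k}}.
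\]
Thus $\alpha_6=\alpha_8=3/5$, $\alpha_{10}=\alpha_{12}=9/17$, and $\alpha_L=1/2+O(3^{-L/4})$. Our main result is a Plotkin bound for lists that takes the block length into account.

\begin{theorem}[Finite-length Plotkin bound]\label{thm:main}
For every even $L\ge6$ there are $c,C,n_0>0$ such that every $(p,L)$-list-decodable code $\cC\subseteq\{\pm1\}^n$ of size $M$ and length $n\ge n_0$ satisfies
\[
 p\le p_*+\frac{C}{M}-\frac{c}{n^{\alpha_L}}.
\]
\end{theorem}

Sampling columns from the code of~\cite{ABP19} gives a lower bound of the same shape.

\begin{theorem}[Construction]\label{thm:construction}
For every even $L$ there are $c,M_0>0$ such that, for all even $M\ge M_0$ and all $n\ge4\log_2M$, there is a $(p,L)$-list-decodable code of size $M$ and length $n$ with
\[
 p=p_*+\frac cM-\sqrt{\frac{L\ln M}{n}}.
\]
\end{theorem}

Write $A_L(n,p)$ for the largest size of a $(p,L)$-list-decodable binary code of length $n$. Solving the two theorems for $M$ gives the following.

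\begin{corollary}\label{cor:size}
For even $L\ge6$, $n\ge2$ and $0\le\eps\le1-p_*$ (reading $1/0$ as $\infty$),
\[
 \Omega_L\Bigl(\min\Bigl\{\frac1\eps,\sqrt{\frac{n}{\log n}}\Bigr\}\Bigr)\le A_L(n,p_*+\eps)\le O_L\Bigl(\min\Bigl\{\frac1\eps,\,n^{\alpha_L}\Bigr\}\Bigr).
\]
In particular, a code of radius $p_*+\eps$ and of the optimal size $\Theta_L(1/\eps)$ has length $\Omega_L(\eps^{-2+3^{-k}})$, and length $O_L(\eps^{-2}\log(1/\eps))$ suffices.
\end{corollary}

The hypothesis $L\ge6$ is necessary: Hadamard codes have linear size at the threshold for $L=2$ and for $L=4$ (Proposition~\ref{prop:hadamard}). Theorem~\ref{thm:main} shows that for longer even lists no code of any kind, linear or not, comes close to this. It also shows that the threshold is not the right benchmark for codes of polynomial size. For every fixed $K>\alpha_L$, the best radius of a code with $n^K$ words lies below $p_*$ by between $\Omega(n^{-\alpha_L})$ and $O(\sqrt{\log n/n})$.

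We stress the limits of these results. For a fixed $L$ the exponent at the threshold is only confined to $[1/2,\alpha_L]$. We also do not settle the question of odd $L\ge5$ left open in~\cite{ABP19}.

\subsection{Technical Overview}\label{sec:overview}

\paragraph{A one-sided constraint.}
For codewords $x_1,\dots,x_L$ and $I\subseteq[L]$, let $\rho_I$ be the average over the coordinates of $\prod_{a\in I}x_a$. The average radius of the list equals $p_*-g/(2L)$, where
\[
 g=\sum_{I\ne\emptyset}c_{|I|}\rho_I
\]
and the $c_s$ are the Fourier coefficients of $|u_1+\dots+u_L|$. Up to the difference between average and Chebyshev radius, a code of size $M$ at the threshold has $g\le O(\delta)$ on every list, with $\delta\approx1/M$.

For a random list and even $|I|=s$, the second moment $v_s=\E\rho_I^2$ is at least $1/n$. If we knew that $|\rho_I|=O(\delta)$, we would get $n=\Omega(\delta^{-2})$ at once. This is the reasoning behind lower bounds for almost independent sample spaces~\cite{AAK07,Alo09}. However, list-decodability bounds $g$ only from above, and the variance may sit in rare lists on which $g$ is very negative. This is what happens in the Hadamard code for $L=4$. There $\rho_I=1$ for about a $1/M$ fraction of the quadruples, and these do no harm because $c_4<0$.

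\paragraph{Positivity at levels $2$ modulo $4$.}
The coefficient $c_t$ is positive when $t\equiv2\pmod4$. Also, for $|T|=t$ even, every moment of $\rho_T$ is nonnegative, as in Sidel'nikov's inequality~\cite{Sid71}. The third moment then prevents $\rho_T$ from having only large negative values. For pairs, this is the cubic case of the linear programming bound, and it is of no use for codes as small as ours. For $t\ge6$ the products of $t/2$ codewords are much more numerous than the codewords themselves, and the argument gains force.

\paragraph{The recursion.}
A large positive value of $\rho_T$ does not by itself make $g$ positive, since subsets of $T$ may contribute larger negative terms. To measure this cancellation we average $g$ against a nonnegative cubic polynomial in $\rho_T$. The result is an average, over tuples of coordinates, of an explicit polynomial in correlations between \emph{columns} of the code. An elementary pointwise inequality bounds all the cancelling terms by $O(\delta v_{t-2})$ and gives
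\[
 v_t=O\bigl(\delta^2+\delta\sqrt{v_{t-2}}\bigr).
\]
Since $v_s$ is log-convex in $s$, every four levels divide the distance of the exponent from $2$ by three. Starting from $v_2=O(\delta)$ we reach $1/n\le v_{4k+2}=O(\delta^{2-3^{-k}})$.

\paragraph{Chebyshev radius.}
Following~\cite{ABP19,RYZ23}, we show that the Chebyshev and average radii agree on random-like lists, and that all but an $O(1/M)$ fraction of lists are random-like. In those papers the remaining lists can be discarded. Here they cannot, since our weight may be concentrated on them. We give an explicit center for lists whose only large correlation is $\rho_T$. We charge the other exceptional lists to the fourth moment of $\rho_T$, which is the purpose of the cubic term in the weight.

\subsection{Organization}
Section~\ref{sec:prelims} fixes notation and records the facts we need about the majority function. Section~\ref{sec:converse} proves Theorem~\ref{thm:main}. Section~\ref{sec:construction} contains the constructions, and Section~\ref{sec:conclusion} lists open problems.

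\section{Preliminaries}\label{sec:prelims}

Throughout, $L$ is a fixed even integer. The letters $c$ and $C$ denote positive constants that depend only on $L$ and may change from line to line. The notation is collected in Table~\ref{tab:notation}.

\begin{table}[htbp]
\centering
\begin{tabular}{c|l}
$x(j)$ & The $j$-th coordinate of a vector $x$\\
$\ip xy$ & The normalized inner product $\frac1n\sum_jx(j)y(j)$\\
$u_I$, $\sigma(u)$ & $\prod_{a\in I}u_a$ and $\sum_au_a$, for $u\in\{\pm1\}^L$\\
$c_s$ & Fourier coefficient of $|\sigma(u)|$ at a set of size $s$\\
$\rho_I$ & Correlation of the words of a list indexed by $I\subseteq[L]$\\
$g$ & Excess of a list\\
$\radh$, $\rad$ & Chebyshev radius and relaxed Chebyshev radius\\
$\Sigma_{j_1\dots j_r}$ & Correlation of the columns $j_1,\dots,j_r$ of the code\\
$m_r(s)$, $v_s$ & $\E\rho_I^r$ for $|I|=s$, and $m_2(s)$
\end{tabular}
\caption{Notation.}\label{tab:notation}
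\end{table}

\subsection{List-Decoding}

The relative Hamming distance between $x,y\in\{\pm1\}^n$ is $(1-\ip xy)/2$.

\begin{definition}[Radii]
For $x_1,\dots,x_L\in\{\pm1\}^n$, the \emph{Chebyshev radius} and the \emph{relaxed Chebyshev radius} are
\[
 \radh:=\min_{y\in\{\pm1\}^n}\max_{a\in[L]}\frac{1-\ip{x_a}y}2,\qquad
 \rad:=\min_{y\in[-1,1]^n}\max_{a\in[L]}\frac{1-\ip{x_a}y}2.
\]
\end{definition}

A code is $(p,L)$-list-decodable exactly when $\radh>p$ for all lists of $L$ distinct codewords. We use two results of Alon, Bukh and Polyanskiy.

\begin{proposition}[{\cite[Proposition 4 and Theorem 2]{ABP19}}]\label{prop:abp}
\leavevmode
\begin{enumerate}
\item[(a)] Every list of $L$ words of length $n$ satisfies $\radh\le\rad+L/n$.
\item[(b)] For even $L$, a $(p,L)$-list-decodable binary code of size $M$ has $p\le p_*+C/M$.
\end{enumerate}
\end{proposition}

\subsection{Correlations of Vector Tuples}

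The function $|\sigma(u)|$ is symmetric and even, so its Fourier expansion has the form
\[
 |\sigma(u)|=\sum_{I\subseteq[L],\ |I|\text{ even}}c_{|I|}u_I,\qquad |c_s|\le L.
\]
We call a set \emph{even} if its size is even.

\begin{definition}[Correlations and excess]
For a list $x_1,\dots,x_L\in\{\pm1\}^n$, let $u(j):=(x_1(j),\dots,x_L(j))$ be its $j$-th column, and put
\[
 \rho_I:=\frac1n\sum_{j=1}^nu(j)_I,\qquad
 g:=\frac1n\sum_{j=1}^n|\sigma(u(j))|-c_0=\sum_{I\ne\emptyset\text{ even}}c_{|I|}\rho_I.
\]
We call $g$ the \emph{excess} of the list. Note that $|g|\le L$.
\end{definition}

A \emph{rule} is a function $\phi\colon\{\pm1\}^L\to[-1,1]$ with $\phi(-u)=-\phi(u)$. It defines the center $y(j):=\phi(u(j))$. Since $u_a\phi(u)$ is an even function,
\begin{equation}\label{eq:rule}
 \ip{x_a}y=\sum_{I\text{ even}}\rho_I\cdot\E_u[u_Iu_a\phi(u)],
\end{equation}
where $u$ is uniform on $\{\pm1\}^L$. Each coefficient on the right has absolute value at most $1$. We set $\sgn0=0$. If $\phi(u)=\sgn\sigma(u)$ whenever $\sigma(u)\ne0$, then
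\begin{equation}\label{eq:total}
 \sum_{a=1}^L\ip{x_a}y=c_0+g,
\end{equation}
and no center gives a larger sum.

For even $N$ and even $t\le N$ put $b_N(t):=\binom{N/2}{t/2}/\binom Nt$. If $w\in\{\pm1\}^N$ is uniform among vectors with sum zero and $|T|=t$, then
\begin{equation}\label{eq:balanced}
 \E[w_T]=(-1)^{t/2}b_N(t).
\end{equation}
This follows by reading off the coefficient of $z^t$ in $\prod_i(1+w_iz)=(1-z^2)^{N/2}$. The ratio $b_N(t+2)/b_N(t)=(t+1)/(N-t-1)$ increases with $t$, and $b_N(2)=b_N(N-2)=1/(N-1)$. Hence
\begin{equation}\label{eq:bsmall}
 b_N(t)\le\frac1{N-1}\qquad\text{for }2\le t\le N-2.
\end{equation}

\begin{lemma}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item[(a)] If $T\subseteq[L]$ has even size $t$ and $a\notin T$, then
\[
 \E_u[u_Tu_a\sgn\sigma]=\E_u[u_T\ind{\sigma=0}]=(-1)^{t/2}b_L(t)P_0.
\]
In particular $c_0=LP_0$.
\item[(b)] $c_t>0$ whenever $t\equiv2\pmod4$ and $t\le L$.
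\item[(c)] If $x_1,\dots,x_L$ are independent and uniform in a set $A\subseteq\{\pm1\}^n$ with mean vector $\mu$, then $\E g\ge c\ip\mu\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Averaged over $u_a$ alone, both $u_a\sgn\sigma$ and $\ind{\sigma=0}$ equal $\frac12\ind{|\sigma-u_a|=1}$. This gives the first equality. The second is \eqref{eq:balanced}, since $\Pr[\sigma=0]=P_0$. For the last claim take $T=\emptyset$ and sum over $a$.

(b) Let $\Phi(\theta):=\sum_s\binom Lsc_s\theta^s$. For $\theta\in[-1,1]$ this is the expectation of $|\sigma|$ when the bits are independent with mean $\theta$. The expectation is multilinear in the individual means, and $\frac14(|w+2|-2|w|+|w-2|)=\ind{w=0}$ for even $w$. Therefore
\[
 \Phi''(\theta)=L(L-1)\Pr[u_3+\dots+u_L=0]=L(L-1)\binom{L-2}{L/2-1}\Bigl(\frac{1-\theta^2}4\Bigr)^{L/2-1}.
\]
The coefficient of $\theta^{t-2}$ shows that $c_t$ has the sign of $(-1)^{t/2-1}$.

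(c) The polynomial $\Phi$ is even and convex on $[-1,1]$, with $\Phi''(0)>0$. So $\Phi(\theta)-c_0\ge c\theta^2$ on that interval. Finally, $\E g$ is the average of $\Phi(\mu(j))-c_0$ over $j$.
\end{proof}

By \eqref{eq:threshold}, \eqref{eq:total} and $c_0=LP_0$, every list satisfies
\begin{equation}\label{eq:avgrad}
 \radh\ge\rad\ge p_*-\frac g{2L}.
\end{equation}

\section{Zero-Rate List-Decoding at Finite Length}\label{sec:converse}

In this section $L\ge6$. We call an integer $t$ \emph{admissible} if $6\le t\le L$ and $t\equiv2\pmod4$.

\subsection{Chebyshev Radius versus Average Radius}\label{sec:radius}

We first show that the second inequality in \eqref{eq:avgrad} is an equality when all correlations are small. This is a form of the uniqueness of the optimal weighting in~\cite{ABP19,RYZ23}.

\begin{lemma}[Random-like lists]\label{lem:randomlike}
There is $\eta_0>0$ such that a list with $|\rho_I|\le\eta_0$ for all nonempty even $I$ has $\rad=p_*-g/(2L)$.
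\end{lemma}

\begin{proof}
Let $V:=\{\lambda\in\mathbb R^L:\sum_a\lambda_a=0\}$. For $\lambda\in V$ with $\|\lambda\|_1\le1$, use the rule
\[
 \phi(u)=\sgn\sigma(u)+\ind{\sigma(u)=0}\sum_b\lambda_bu_b.
\]
The vector $(\ip{x_a}y)_{a\in[L]}$ equals $w+B\lambda$, where
\[
 w_a=\frac1n\sum_jx_a(j)\sgn\sigma(u(j)),\qquad B_{ab}=\frac1n\sum_j\ind{\sigma(u(j))=0}\,x_a(j)x_b(j).
\]
The columns of $B$ sum to zero, so $B$ maps $V$ into $V$. The entries of $w$ and $B$ are affine functions of the even correlations. When these all vanish, Lemma~\ref{lem:fourier}(a) and \eqref{eq:balanced} show that $w$ is a constant vector and that $B$ acts on $V$ as multiplication by $P_0L/(L-1)$. By continuity, for small enough $\eta_0$ some $\lambda\in V$ with $\|\lambda\|_1\le1$ makes $w+B\lambda$ a constant vector. By \eqref{eq:total} the constant is $P_0+g/L$.
\end{proof}

Next we allow one correlation, at an admissible level, to be large.

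\begin{lemma}[Lists with one large correlation]\label{lem:onelarge}
There is $\gamma>0$ with the following property. Let $T\subseteq[L]$ have admissible size. If $\rho_T\ge0$ and $|\rho_I|\le\eta$ for all other nonempty even $I$, then
\[
 \rad\le p_*-\gamma\rho_T+2^L\eta.
\]
\end{lemma}

\begin{proof}
Write $t=|T|$, $\rho=\rho_T$ and $h=\frac12\min\{c_t,P_0\}>0$. We will find a rule $\phi$ such that
\begin{equation}\label{eq:goal}
 e_a:=\E_u[(1+\rho u_T)u_a\phi(u)]\ge P_0+\frac{\rho h}L\qquad\text{for all }a\in[L].
\end{equation}
By \eqref{eq:rule} we then have $\ip{x_a}y\ge P_0+\rho h/L-2^L\eta$ for all $a$. The lemma follows, with $\gamma$ the least value of $h/(2L)$ over admissible $t$.

If $t=L$, take $\phi=\sgn\sigma$. The $e_a$ are equal by symmetry and sum to $c_0+\rho c_L$, so \eqref{eq:goal} holds.

Now let $t\le L-2$, so that $L\ge8$. Put $R=[L]\setminus T$, $\sigma_R=\sum_{a\in R}u_a$ and $b=b_L(t)$. We break some ties in favour of $R$: for $\lambda\in[0,1]$ let
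\[
 \phi(u)=\sgn\sigma+\lambda\,\ind{\sigma=0,\ u_T=1}\sgn\sigma_R.
\]
By symmetry, $e_a$ is constant on $T$ and constant on $R$. Moreover $\sum_ae_a=LP_0+\rho c_t$. By Lemma~\ref{lem:fourier}(a),
\[
 \sum_{a\in R}e_a=(L-t)(1-\rho b)P_0+\lambda(1+\rho)Z,\qquad Z:=\E_u\bigl[\ind{\sigma=0,\ u_T=1}\,|\sigma_R|\bigr].
\]
If $u_T=1$ then $\sum_{a\in T}u_a\equiv t\equiv2\pmod4$. If also $\sigma=0$, it follows that $|\sigma_R|\ge2$. By Lemma~\ref{lem:fourier}(a) this event has probability $(1-b)P_0/2$. So \eqref{eq:bsmall} gives $Z\ge(1-b)P_0\ge\frac67P_0$. Choose
\[
 \lambda=\frac\rho{1+\rho}\cdot\frac{(L-t)bP_0+h}Z\le\frac12\cdot\frac32\cdot\frac76<1,
\]
where we used $(L-t)b\le1$. Then $\sum_{a\in R}e_a=(L-t)P_0+\rho h$, and hence $\sum_{a\in T}e_a=tP_0+\rho(c_t-h)\ge tP_0+\rho h$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Abundance of Random-Like Tuples}\label{sec:abundance}

The next lemma says that a code near the threshold has no large biased subcode. It is due in essence to Blinovsky~\cite{Bli86}, and versions of it appear in~\cite{Pol16,ABP19,RYZ23}. We include a proof because we need it slightly below the threshold.

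\begin{lemma}\label{lem:unbiased}
For every $\eta>0$ there are $K$ and $\delta_1>0$, depending only on $\eta$ and $L$, with the following property. If all lists of $L$ distinct words of $\cC\subseteq\{\pm1\}^n$ have $\rad\ge p_*-\delta_1$, then for each $z\in\{\pm1\}^n$ at most $K$ codewords $x$ satisfy $|\ip xz|>\eta$.
\end{lemma}

\begin{proof}
Suppose there are more than $K$ such codewords. After possibly negating $z$, at least $K/2$ of them have $\ip xz>\eta$. Let $\xi>0$ be small and let $N$ be large, in terms of $\eta$ and $L$. Cut $[-1,1]$ into intervals of length at most $\xi$, and colour each even set of at most $L$ of these codewords by the interval containing its correlation. If $K$ is large enough, the hypergraph Ramsey theorem gives a set $A$ of $N$ of them on which the colour depends only on the size of the set.

The mean $\mu$ of $A$ has $\ip\mu\mu\ge\ip\mu z^2\ge\eta^2$. By Lemma~\ref{lem:fourier}(c), $L$ independent samples from $A$ have $\E g\ge c\eta^2$. They are distinct except with probability $L^2/N$. So for large $N$ some list of distinct words of $A$ has $g\ge c\eta^2/2$.

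Apply the rule $\sgn\sigma$ to this list. The rule is symmetric, and correlations of sets of equal size differ by at most $\xi$. So by \eqref{eq:rule} the numbers $\ip{x_a}y$ differ by at most $2^L\xi$. By \eqref{eq:total} their average is $P_0+g/L$. Hence $\rad\le p_*-c\eta^2/(4L)+2^L\xi$, which is a contradiction for small $\xi$ and $\delta_1$.
\end{proof}

For the rest of the section, $\cC\subseteq\{\pm1\}^n$ is a $(p,L)$-list-decodable code of size $M$, and
\begin{equation}\label{eq:delta}
 \delta:=\frac1M+\frac1n+\max\{p_*-p,0\}.
\end{equation}
By Proposition~\ref{prop:abp}(a), every list of distinct codewords has
\begin{equation}\label{eq:radlower}
 \rad\ge p_*-L\delta.
\end{equation}
From now on $x_1,\dots,x_L$ are independent and uniform in $\cC$, so they need not be distinct. The following proposition is the only consequence of list-decodability that the moment argument uses.

\begin{proposition}[One-sided bound]\label{prop:onesided}
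There is $\delta_0>0$, depending only on $L$, such that the following hold whenever $\delta\le\delta_0$.
\begin{enumerate}
\item[(a)] $\E|g|\le C\delta$.
\item[(b)] If $t$ is admissible and $T=[t]$, then for all values of $x_1,\dots,x_t$,
\[
 \E[g\mid x_1,\dots,x_t]\le C\delta+C\sum_{\substack{\emptyset\ne I\subsetneq T\\ I\text{ even}}}\rho_I^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta_0$ and $\gamma$ from Lemmas~\ref{lem:randomlike} and~\ref{lem:onelarge}. Choose $0<\eta\le\min\{\eta_0,1/2\}$ so small that $2^LL\eta<\frac12\eta_0\min\{\gamma,c_t\}$ for all admissible $t$. Take $K$ and $\delta_1$ from Lemma~\ref{lem:unbiased}, and put $\delta_0=\min\{\delta_1,\gamma\eta_0/2\}/L$.

Let $T$ be either $\emptyset$ or $[t]$ with $t$ admissible. We claim that
\begin{equation}\label{eq:claim}
 \text{if }|\rho_I|\le\eta\text{ for all nonempty even }I\ne T,\text{ then }g\le2L^2\delta.
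\end{equation}
The hypothesis covers all pairs, so the words are distinct and \eqref{eq:radlower} applies. There are three cases.
\begin{itemize}
\item If $T=\emptyset$ or $|\rho_T|\le\eta_0$, the claim follows from Lemma~\ref{lem:randomlike} and \eqref{eq:radlower}.
\item If $T\ne\emptyset$ and $\rho_T<-\eta_0$, then $g\le-c_t\eta_0+2^LL\eta<0$.
\item If $T\ne\emptyset$ and $\rho_T>\eta_0$, Lemma~\ref{lem:onelarge} gives $\rad<p_*-\gamma\eta_0/2$. This contradicts \eqref{eq:radlower}.
\end{itemize}

Now let $I\not\subseteq T$ and pick $b\in I\setminus T$. Given all the words except $x_b$, we have $\rho_I=\ip{x_b}z$ for a fixed $z\in\{\pm1\}^n$. By Lemma~\ref{lem:unbiased} and a union bound, conditioned on any values of the words indexed by $T$, the probability that some even $I\not\subseteq T$ has $|\rho_I|>\eta$ is at most $2^LK/M\le C\delta$.

For $T=\emptyset$, this and \eqref{eq:claim} give $\E\max\{g,0\}\le C\delta$. Since $\E g\ge0$ by Lemma~\ref{lem:fourier}(c), part (a) follows.

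For (b), suppose first that $|\rho_I|\le\eta$ for all nonempty even $I\subsetneq T$. Then the same reasoning bounds the conditional expectation by $C\delta$. Otherwise some such $I$ has $\rho_I^2>\eta^2$, and we use $g\le L\le L\rho_I^2/\eta^2$.
\end{proof}

\subsection{Moments of the Correlations}\label{sec:moments}

We assume $\delta\le\delta_0$ throughout this subsection. For coordinates $j_1,\dots,j_r\in[n]$ define
\[
 \Sigma_{j_1\dots j_r}:=\frac1M\sum_{x\in\cC}x(j_1)\cdots x(j_r)\in[-1,1].
\]
Thus $\Sigma_j=\mu(j)$, where $\mu$ is the mean of the code. In expectations, all coordinates are independent and uniform in $[n]$. Expanding the power and using the independence of the words, we get for even $s=|I|\ge2$
\begin{equation}\label{eq:moments}
 m_r(s):=\E\rho_I^r=\E\,\Sigma_{j_1\dots j_r}^s\ge0.
\end{equation}
Put $v_s:=m_2(s)=\E\,\Sigma_{j_1j_2}^s$. This is nonincreasing in even $s$. Since $\Sigma_{jj}=1$, and by the Cauchy--Schwarz inequality,
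\begin{equation}\label{eq:vfacts}
 v_s\ge\frac1n,\qquad v_{t-2}^2\le v_{t-4}v_t\quad\text{for admissible }t.
\end{equation}

We begin with the lowest levels.

\begin{lemma}\label{lem:low}
We have $\E\,\Sigma_j^2\le C\delta$ and $v_2\le C\delta$. Moreover, for every $r\ge1$ and every fixed $j_1,\dots,j_r$,
\[
 \E_j\,\Sigma_{j_1\dots j_rj}^2\le C\delta.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:fourier}(c) and Proposition~\ref{prop:onesided}(a).

Condition on some of the words. If $I$ contains at least two of the remaining indices, the conditional expectation of $\rho_I$ is at most $\E\,\Sigma_j^2\le C\delta$ in absolute value. Therefore
\begin{align*}
 \E[g\mid x_1]&=(L-1)c_2\ip{x_1}\mu+O(\delta),\\
 \E[g\mid x_1,x_2]&=c_2\ip{x_1}{x_2}+(L-2)c_2\ip{x_1+x_2}\mu+O(\delta).
\end{align*}
Both left-hand sides have $L^1$ norm at most $\E|g|\le C\delta$, and $c_2>0$. The first line gives $\E|\ip{x_1}\mu|\le C\delta$. The second then gives $\E|\ip{x_1}{x_2}|\le C\delta$, and so $v_2\le C\delta$.

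Finally, with $z(x):=x(j_1)\cdots x(j_r)\in\{\pm1\}$,
\[
 \E_j\,\Sigma_{j_1\dots j_rj}^2=\E\bigl[z(x_1)z(x_2)\ip{x_1}{x_2}\bigr]\le\E|\ip{x_1}{x_2}|\le C\delta.\qedhere
\]
\end{proof}

Fix an admissible $t$, and write $T=[t]$ and $X=\rho_T$. We will twice use the following inequality. For real $A,B$, an integer $2\le s\le t-1$ and $0<\xi\le1$,
\begin{equation}\label{eq:young}
 |A|^s|B|^{t-s}\le\xi A^t+\xi^{-t}A^2B^{t-2}.
\end{equation}
Indeed, the first term suffices when $|B|\le\xi|A|$, and the second suffices otherwise.

The next lemma shows that the term $c_t\rho_T$ of $g$ survives averaging against powers of $X$.

\begin{lemma}\label{lem:lower}
For $r\in\{1,2,3\}$,
\[
 \E[X^rg]\ge\frac{c_t}2\,m_{r+1}(t)-C\delta\bigl(m_r(t-2)+\E|X|^r\bigr).
\]
\end{lemma}

\begin{proof}
Write $A=\Sigma_{j_1\dots j_rj}$, $B=\Sigma_{j_1\dots j_r}$ and $D=\Sigma_j$. Expand $X^r$ using the coordinates $j_1,\dots,j_r$, and $\rho_I$ using the coordinate $j$. By the independence of the words,
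\[
 \E[X^rg]=\E\sum_{I\ne\emptyset\text{ even}}c_{|I|}\,A^{|I\cap T|}B^{|T\setminus I|}D^{|I\setminus T|}.
\]
The set $I=T$ contributes $c_tA^t$. We bound the absolute value of every other monomial according to $s=|I\cap T|$, using that $I$ is even and nonempty.
\begin{itemize}
\item If $s=t$, then $|I\setminus T|\ge2$, and the monomial is at most $D^2A^t$.
\item If $2\le s\le t-1$, it is at most $\xi A^t+\xi^{-t}A^2B^{t-2}$ by \eqref{eq:young}.
\item If $s=1$, then $|I\setminus T|\ge1$, and it is at most $|AD|\,B^{t-2}\le(A^2+D^2)B^{t-2}$.
\item If $s=0$, then $|I\setminus T|\ge2$, and it is at most $D^2B^{t-2}$.
\end{itemize}
Choose $\xi=c_t/(2^{L+1}L)$. The sum is then at least
\[
 \frac{c_t}2A^t-C(A^2+D^2)B^{t-2}-CD^2A^t.
\]
By \eqref{eq:moments}, $\E A^t=m_{r+1}(t)$. The quantity $B$ does not depend on $j$, so averaging over $j$ first and applying Lemma~\ref{lem:low} gives
\[
 \E[(A^2+D^2)B^{t-2}]\le C\delta\,m_r(t-2).
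\]
For fixed $j$, the average of $A^t$ over $j_1,\dots,j_r$ equals $\E[x_1(j)\cdots x_t(j)X^r]$, which is at most $\E|X|^r$. Hence $\E[D^2A^t]\le C\delta\,\E|X|^r$.
\end{proof}

We also need to bound the weight of the exceptional lists in Proposition~\ref{prop:onesided}(b).

\begin{lemma}\label{lem:exceptional}
For every nonempty even $I\subsetneq T$ and every $0<\xi\le1$,
\[
 \E[X^2\rho_I^2]\le\xi\,m_4(t)+C\xi^{-t}\delta\,v_{t-2}.
\]
\end{lemma}

\begin{proof}
With $s=|I|$, the left-hand side equals $\E[\Sigma_{j_1j_2j_3j_4}^s\Sigma_{j_1j_2}^{t-s}]$. By \eqref{eq:young} this is at most
\[
 \xi\,m_4(t)+\xi^{-t}\,\E\bigl[\Sigma_{j_1j_2j_3j_4}^2\Sigma_{j_1j_2}^{t-2}\bigr].
\]
In the last term, average over $j_4$ first and apply Lemma~\ref{lem:low}.
\end{proof}

We can now prove the recursion.

\begin{proposition}[Variance recursion]\label{prop:recursion}
For every admissible $t$,
\[
 v_t\le C\bigl(\delta^2+\delta\sqrt{v_{t-2}}\bigr).
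\]
\end{proposition}

\begin{proof}
Let $\beta:=\sqrt{v_{t-2}}>0$ and
\[
 W:=(X+\beta)^2+X^2(1+X)=\beta^2+2\beta X+2X^2+X^3.
\]
Since $|X|\le1$, we have $0\le W\le2\beta^2+4X^2$. Also $\E X^2=v_t\le\beta^2$. We estimate $\E[Wg]$ in two ways.

\emph{Upper bound.} The weight $W$ is nonnegative and depends only on $x_1,\dots,x_t$. So Proposition~\ref{prop:onesided}(b) gives
\[
 \E[Wg]\le C\delta\beta^2+C\sum_{\substack{\emptyset\ne I\subsetneq T\\ I\text{ even}}}\bigl(\beta^2\,\E\rho_I^2+\E[X^2\rho_I^2]\bigr).
\]
Here $\E\rho_I^2\le v_2\le C\delta$. Applying Lemma~\ref{lem:exceptional}, with $\xi$ small in terms of $L$, we obtain
\begin{equation}\label{eq:upper}
 \E[Wg]\le C\delta\beta^2+\frac{c_t}2m_4(t).
\end{equation}

\emph{Lower bound.} We have $\E g\ge0$. For $r=1$, the error terms in Lemma~\ref{lem:lower} satisfy $m_1(t-2)\le\E\,\Sigma_j^2\le C\delta$ and $\E|X|\le\beta$. For $r=2$ and $r=3$, both $m_r(t-2)$ and $\E|X|^r$ are at most $\beta^2$. Since $m_3(t)\ge0$ by \eqref{eq:moments}, the lemma gives
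\begin{align*}
 \E[Xg]&\ge\frac{c_t}2v_t-C\delta^2-C\delta\beta,\\
 \E[X^2g]&\ge-C\delta\beta^2,\\
 \E[X^3g]&\ge\frac{c_t}2m_4(t)-C\delta\beta^2.
\end{align*}
Adding these with the coefficients of $W$,
\begin{equation}\label{eq:lower}
 \E[Wg]\ge c_t\beta v_t-C\beta\delta^2-C\delta\beta^2+\frac{c_t}2m_4(t).
\end{equation}

When we compare \eqref{eq:upper} with \eqref{eq:lower}, the fourth moments cancel. Dividing by $c_t\beta$ leaves $v_t\le C(\delta^2+\delta\beta)$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be as in \eqref{eq:delta}. We first show that
\begin{equation}\label{eq:deltalower}
 \delta\ge c\,n^{-\alpha_L}.
\end{equation}
This is clear if $\delta>\delta_0$, so assume $\delta\le\delta_0$. We prove by induction that
\[
 v_{4i+2}\le C\delta^{\,2-3^{-i}}\qquad\text{for }0\le i\le k.
\]
The case $i=0$ is part of Lemma~\ref{lem:low}. Let $1\le i\le k$, so that $t=4i+2$ is admissible, and put $e=2-3^{-(i-1)}$. By Proposition~\ref{prop:recursion} and \eqref{eq:vfacts}, either $v_t\le C\delta^2$, which suffices, or
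\[
 v_t\le C\delta\sqrt{v_{t-2}}\le C\delta\,(v_{t-4}v_t)^{1/4}\le C\delta^{1+e/4}v_t^{1/4}.
\]
In the second case $v_t\le C\delta^{(4+e)/3}=C\delta^{\,2-3^{-i}}$. This completes the induction. Since $v_{4k+2}\ge1/n$, we obtain \eqref{eq:deltalower}.

As $\alpha_L<1$, the term $1/n$ in $\delta$ can be absorbed for $n\ge n_0$. So there is $c'>0$ with
\[
 \frac1M+\max\{p_*-p,0\}\ge2c'n^{-\alpha_L}.
\]
If $1/M\le c'n^{-\alpha_L}$, this gives $p\le p_*-c'n^{-\alpha_L}$. Otherwise Proposition~\ref{prop:abp}(b) gives
\[
 p\le p_*+\frac CM\le p_*+\frac{C+1}M-c'n^{-\alpha_L}.\qedhere
\]
\end{proof}

\section{Code Construction}\label{sec:construction}

The code of~\cite{ABP19,RYZ23} uses every balanced vector as a column. We keep only a random sample of these columns.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Form an $M\times n$ matrix whose columns are independent and uniform among the vectors in $\{\pm1\}^M$ with sum zero. Its rows are the codewords. By \eqref{eq:balanced}, any $L$ fixed rows satisfy
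\[
 \E g=\sum_{\substack{2\le s\le L\\ s\text{ even}}}\binom Lsc_s(-1)^{s/2}b_M(s)=-\binom L2\frac{c_2}{M-1}+O(M^{-2})\le-\frac{2Lc}M,
\]
for a suitable $c>0$ and all $M\ge M_0$.

The excess $g$ is an average of $n$ independent variables, each lying in an interval of length $L$. By Hoeffding's inequality, it exceeds its mean by more than $L\sqrt{L\ln M/n}$ with probability at most $M^{-2L}$. So with probability at least $1-M^{-L}$ this happens for no set of $L$ rows. Two given rows coincide with probability at most $2^{-n}\le M^{-4}$. Hence some outcome has distinct rows and satisfies, by \eqref{eq:avgrad},
\[
 \radh\ge p_*+\frac cM-\frac12\sqrt{\frac{L\ln M}n}>p
\]
for all lists of $L$ distinct rows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
For $n\ge n_0$, Theorem~\ref{thm:main} gives $C/M\ge\eps+cn^{-\alpha_L}$, which is the upper bound. For $n<n_0$ it is trivial. For the lower bound, apply Theorem~\ref{thm:construction} with $M$ an even integer that is a small constant multiple of $\min\{1/\eps,\sqrt{n/\log n}\}$. If there is no such $M\ge M_0$, the minimum is bounded and a single word suffices. The statements about length are rearrangements of the two bounds.
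\end{proof}

Finally, we check that the two shortest even lists are indeed exceptions.

\begin{proposition}\label{prop:hadamard}
For $L\in\{2,4\}$ and $n=2^r-1$ with $r\ge2$, we have $A_L(n,p_*)\ge n+1$.
\end{proposition}

\begin{proof}
Index the codewords by $a\in\mathbb F_2^r$ and the coordinates by $j\in\mathbb F_2^r\setminus\{0\}$, and put $x_a(j)=(-1)^{a\cdot j}$. Two distinct words have correlation $-1/n$, and four distinct words have correlation $-1/n$ or $1$. For $L=2$ we have $c_2=1$, so $g=-1/n$. For $L=4$ we have $c_2=1/2$ and $c_4=-1/2$, so $g\le-3/n+1/(2n)$. In both cases $g<0$, and \eqref{eq:avgrad} gives $\radh>p_*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Several questions remain open.
\begin{itemize}
\item Is $A_L(n,p_*)=n^{1/2+o(1)}$ for each fixed even $L\ge6$? The loss in our argument comes from having $v_{t-2}$, rather than $v_t$, on the right of Proposition~\ref{prop:recursion}. We know of no code that exploits this. We also do not know whether the logarithm in Theorem~\ref{thm:construction} can be removed at the threshold.

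\item For odd $L$ a column has no ties, so Lemma~\ref{lem:randomlike} fails. Excluding such lists requires control of all their sublists of size $L-1$ at once, which our averaging does not provide.

\item For larger alphabets and for list-recovery, the number $c_t$ is replaced by a form of degree $t$ in $q-1$ variables. Lemma~\ref{lem:lower} would need this form to be positive definite, and we see no reason for that to hold in general. It would be interesting to know whether codes of linear size exist at the threshold in that setting when $L$ is large.
\end{itemize}

\end{document}
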